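\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{framed}
\usepackage{fullpage}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\alg}{\textsc{DoubleOrDrop}}

\begin{document}
\title{Catching $L_2$-Heavy-Hitters on Sliding Windows by Tossing Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Braverman, Gelles and Ostrovsky proved that the $L_2$-heavy elements of a
sliding window can be found with polylogarithmic memory. Their proof, like the
later ones, runs linear sketches over a histogram of suffixes of the stream.

We give a short proof that uses no sketch, no histogram and no hash function.
The algorithm keeps a list of weighted stream positions. A position that is too
light compared with the newer ones tosses a coin, and is either doubled or
dropped. One variance bound, which comes down to a harmonic sum, shows that this
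list estimates both the frequencies and the $L_2$ norm of the window. The only
outside facts in the proof are the inequalities of Chebyshev and Hoeffding.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $a_0,a_1,a_2,\ldots$ be a \emph{data stream} over the universe
$[u]=\{1,\ldots,u\}$, read once and in order. In the \emph{sliding window model}
only the $N$ latest arrivals matter: at time $t$ the window is the set of
positions $W=\{\max(0,t-N+1),\ldots,t\}$, and all earlier positions have
\emph{expired}. The \emph{frequency} $n_i$ of an element $i$ is the number of
positions $s\in W$ with $a_s=i$. We write $F_2=\sum_i n_i^2$ and
$L_2=\sqrt{F_2}$.

An element is heavy when its frequency is a noticeable fraction of $L_2$. Such
an element may fill only about $\sqrt N$ positions of the window, so a small
uniform sample will miss it. The task is to report the heavy elements
nonetheless, in the following sense.

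\begin{definition}[$(\gamma,\epsilon)$-approximation of $L_2$-frequent
elements]\label{def:heavy}
Let $0<\epsilon,\gamma<1$. A set of elements is a
$(\gamma,\epsilon)$-approximation if it contains every $i$ with
$n_i>\gamma L_2$, and contains no $i$ with $n_i<(1-\epsilon)\gamma L_2$.
\end{definition}

The main theorem of Braverman, Gelles and Ostrovsky~\cite{BGO14} states that an
efficient algorithm solves this problem with probability $1-\delta$ and memory
$poly(\epsilon^{-1},\gamma^{-1},\log N,\log\delta^{-1})$.

\medskip\noindent\textbf{Our Results.}
We give an elementary proof of that theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
For all $0<\epsilon,\gamma,\delta<1$ there is a sliding window algorithm that,
for each stream and each time $t$, outputs a $(\gamma,\epsilon)$-approximation
of the $L_2$-frequent elements with probability at least $1-\delta$. In the worst
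case it uses
\[
O\Big(\frac{1}{\epsilon^2\gamma^2}\log^3 N\,\log\frac N\delta\Big)
\]
words of memory, and its time per arrival and per query is polynomial in this
quantity.
\end{theorem}

The contribution is the proof. The exponent of $\log N$ is larger than in
\cite{BGO14} and its successors, and we do not try to optimize it.

\smallskip\noindent\textbf{A Broader Perspective.}
The earlier proofs known to us assemble three tools, each with its own analysis.
A sketch such as that of~\cite{AMS99} estimates the norm. A smooth
histogram~\cite{BO07}, or a variant, uses these estimates to select a few
suffixes of the stream. A heavy-hitters sketch such as
\textsc{CountSketch}~\cite{CCF02} runs on each selected suffix. As the window is
in general none of these suffixes, a fourth argument is needed to exclude elements
that are heavy only because of expired occurrences.

Here one sampling rule replaces all four parts. A sampled position has a weight,
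and a counter of the occurrences of its element from that position on. The
product of the two is its \emph{mass}. The rule is that \emph{every position must
have at least a $1/k$ fraction of the total mass of the newer positions}; one that
falls short plays double-or-nothing with its weight. The list is short because
its partial masses grow geometrically. Expired positions have no effect, because
the rule never looks at older positions. The names of the heavy elements need no
decoding, because they are in the list.

What remains is to bound the variance of the weights, and this is where the
counters help. Any $j$ consecutive occurrences of an element, up to its latest
one, have counters $1,2,\ldots,j$. A newer position of mass $\mu$ therefore adds
only $(1+\frac12+\dots+\frac1j)\mu/k$ to the total weight required of them, rather
than $j\mu/k$. Since all the counters in the window sum to at most $F_2$, each
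frequency is estimated with variance $F_2/k$, up to logarithmic factors.

\bigskip
\noindent\textbf{Previous Works.}
\vspace{-2ex}
\paragraph{Frequent elements on sliding windows.}
Braverman, Grigorescu, Lang, Woodruff and Zhou~\cite{BGLWZ18} refined the scheme
of~\cite{BGO14}. They use a coarser histogram, and remove false positives with a
sliding window counter for each candidate; see also~\cite{BWZ21,BLMZ23}. Feng,
Swartworth and Woodruff~\cite{FSW25} strengthened the norm estimator inside the
histogram. They obtain a nearly optimal $\tilde O(\gamma^{-2}\log^2N)$ bits, for a
constant-factor gap, constant failure probability and $u\le poly(N)$.

\paragraph{Sampling with counters.}
Counting forward from a sampled position, and the identity for $F_2$
in~\eqref{eq:count} below, are due to Alon, Matias and Szegedy~\cite{AMS99}. Their
sampling estimator picks positions uniformly and needs polynomially many of them.
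Counters are also attached to samples in sample-and-hold~\cite{EV03}, and in
pick-and-drop sampling~\cite{BO13}, which finds $L_p$-heavy elements for $p\ge3$.
The analysis of the latter charges the loss of a sample to its competitors, as
ours does. The closest algorithm we know is that of Jayaram, Woodruff and
Zhou~\cite{JWZ24}, who find $L_2$-heavy elements by sampling in streams without
expiry. They run logarithmically many sampling rates, compare counters within age
classes, and estimate moments by a further subsampling of the universe.

\paragraph{Adaptive weights.}
Evicting a sample only on account of newer ones goes back to Babcock, Datar and
Motwani~\cite{BDM02}. In~\cite{BDMMUWZ20}, matrix rows are repeatedly downsampled
according to their importance relative to newer rows. Our bound on the length of
the list is the geometric growth argument of~\cite{DGIM02}. Double-or-nothing is
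the ``Russian roulette'' of Monte Carlo simulation, and coin tosses likewise
replace hashing in the distinct elements algorithm of~\cite{CVM22}. Conditioning
on other samples to get unbiased, uncorrelated weights is a known device, used for
priority sampling~\cite{DLT07} and for historic inverse probability
estimators~\cite{Cohen14}; see also~\cite{Ting17}. To our knowledge, the mass rule
above and its variance bound are new.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We assume $N\ge2$. A \emph{word} has $O(\log N+\log u)$ bits, enough to name an
element. The stream is fixed in advance and may have any length; probabilities
refer to the coins of the algorithm. A \emph{power of two} is one of
$1,2,4,\ldots$, and throughout
\[
m=\lceil\log_2N\rceil+3,\qquad M=2^m\ge 8N .
\]
We use the following consequence of Hoeffding's inequality. If $R$ is odd and each
of $R$ independent estimates lies in a given interval with probability at least
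$3/4$, then their median lies in that interval with probability at least
$1-e^{-R/8}$.

\subsection{Forward counters}
Fix a time $t$ and let $W_i=\{s\in W: a_s=i\}$. For $s\le r$, let $c_s(r)$ be the
number of occurrences of $a_s$ among $a_s,\ldots,a_r$. It is positive, and
nondecreasing in $r$. Let $r\in W$. If $W_i$ has $j$ positions $s\le r$, then their
values $c_s(r)$ are exactly $1,2,\ldots,j$. As $1+3+\dots+(2j-1)=j^2$ and
$1+\frac12+\dots+\frac1N\le m$, we get
\begin{equation}\label{eq:count}
\sum_{s\in W}c_s(t)\ \le\ \sum_{s\in W}\big(2c_s(t)-1\big)\ =\ F_2
\qquad\text{and}\qquad
\sum_{s\in W_i,\ s\le r}\frac1{c_s(r)}\ \le\ m .
\end{equation}

\section{A Sampling Estimation of Frequent Elements}\label{sec:freq}

\subsection{Coin-tossing algorithm for frequent elements approximation}

The algorithm appears in Fig.~\ref{alg:main}. It keeps lists of \emph{records}.
The record of position $s$ holds the element $a_s$, its age, a counter $c_s$ and a
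weight $w_s$. Its \emph{mass} is $w_sc_s$.

\begin{figure}[!ht]
\begin{framed}
\noindent\alg$(\gamma,\epsilon,\delta)$

\smallskip\noindent
Let $\eta=\epsilon\gamma/6$ and $k=\lceil 16m^2/\eta^2\rceil$, and let $R$ be the
least odd integer with $R\ge 8\ln\frac{N+1}{\delta}$. Keep $R$ lists, initially
empty, which use independent coins. When $a_t$ arrives, apply Steps 1 and 2 to each
list.
\begin{enumerate}
\item Delete record $t-N$, if present. Add $1$ to $c_s$ in every record with
$a_s=a_t$. Insert record $t$ with $c_t=w_t=1$.
\item Visit the records from newest to oldest. At record $s$, let $T_s$ be the
total mass of the newer records now in the list. While record $s$ is present and
$w_sc_s<T_s/k$, toss a fair coin:
  \begin{itemize}
  \item on tails, delete the record;
  \item on heads, double $w_s$, and delete the record if $w_s$ has reached $M$.
  \end{itemize}
\item On a query, compute in each list the following sums over its records, where
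an empty sum is $0$:
\[
X_i=\sum_{s:\,a_s=i}w_s,\qquad Y=\sum_s w_s(2c_s-1).
\]
Let $\hat n_i$ and $\hat F_2$ be the medians of $X_i$ and $Y$ over the $R$ lists,
and let $\hat L_2=\hat F_2^{1/2}$. Output every stored element $i$ with
$\hat n_i>(1-\frac\epsilon2)\gamma\hat L_2$.
\end{enumerate}
\end{framed}
\vspace{-10pt}
\caption{A sampling algorithm for $L_2$-frequent elements}\label{alg:main}
\end{figure}

\begin{theorem}\label{thm:correct}
At each time $t$, with probability at least $1-\delta$, the output of \alg\ is a
$(\gamma,\epsilon)$-approximation of the $L_2$-frequent elements.
\end{theorem}

\begin{proof}
Consider first a single list. Give each position $s\in W$ its own infinite sequence
of coin tosses, and let $x_s=2^h$, where $h$ is the number of heads before the first
tail. The $x_s$ are independent, and $\Pr[x_s\ge v]=1/v$ for every power of two~$v$.

For $s\le\tau\le t$, let $T_s(\tau)$ be the total mass of the records newer than $s$
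after $a_\tau$ has been processed. This is defined whether or not record $s$ is
still present. If Step~2 visits record $s$ at time $\tau$, it does so with
$T_s=T_s(\tau)$ and $c_s=c_s(\tau)$. Let $v_s$ be the least power of two such that
\[
v_s\ \ge\ \frac1k\,\max_{s\le\tau\le t}\frac{T_s(\tau)}{c_s(\tau)},
\qquad\text{and let}\qquad
z_s=\begin{cases}v_s&\text{if }x_s\ge v_s,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $v_s$ is the weight that Step~2 requires record $s$ to reach by time $t$, and
$x_s$ is the largest weight that its coins allow. If $x_s<M$, the cutoff $M$ never
applies to record $s$, so $z_s$ is its weight at time $t$ (zero if it was deleted).
Hence, except with probability $N/M\le1/8$,
\begin{equation}\label{eq:sums}
X_i=\sum_{s\in W_i}z_s\quad\text{for all }i,
\qquad\text{and}\qquad
Y=\sum_{s\in W}\big(2c_s(t)-1\big)z_s .
\end{equation}
We study the $z_s$ without conditioning on this event.

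\begin{lemma}\label{lem:var}
The variables $z_s$, $s\in W$, have mean $1$ and are pairwise uncorrelated. For every
element $i$,
\[
\sum_{s\in W_i}\Var z_s\ \le\ \frac{2m^2}{k}F_2 .
\]
\end{lemma}

\begin{proof}
A record is affected only by the stream, by its own coins and by newer records. So
fixing $x_{s+1},\ldots,x_t$ fixes $v_s$ and every $z_r$ with $r>s$. Under this
conditioning, $z_s$ equals $v_s$ with probability $1/v_s$ and is $0$ otherwise, so it
has mean $1$ and second moment $v_s$. It follows that $\E z_s=1$, that
$\E[z_sz_r]=\E z_r=1$ for $r>s$, and that $\Var z_s=\E[v_s-1]$.

The weight of record $r$ never exceeds $y_r=\min(x_r,M)$, and
$\E y_r=\sum_{j=0}^{m-1}2^j2^{-j-1}+1=\frac m2+1\le m$. By minimality, either
$v_s=1$ or $v_s/2$ violates the inequality that defines $v_s$. In both cases,
\[
v_s-1\ \le\ \frac2k\,\max_{s\le\tau\le t}\ \sum_{r=s+1}^{\tau}
\frac{y_r\,c_r(\tau)}{c_s(\tau)}
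\ \le\ \frac2k\sum_{r=s+1}^{t}\frac{y_r\,c_r(t)}{c_s(r)} ,
\]
where the last step uses $c_r(\tau)\le c_r(t)$ and $c_s(\tau)\ge c_s(r)$ for
$r\le\tau\le t$. Take expectations, sum over $s\in W_i$, exchange the two sums and
apply~\eqref{eq:count}:
\[
\sum_{s\in W_i}\Var z_s\ \le\ \frac{2m}k\sum_{r\in W}c_r(t)
\sum_{s\in W_i,\ s<r}\frac1{c_s(r)}\ \le\ \frac{2m^2}{k}F_2 .
\]
This proves the lemma.
\qed
\end{proof}

By the choice of $k$, the bound in Lemma~\ref{lem:var} is at most $\eta^2F_2/8$.
Since $0<2c_s(t)-1\le2n_i$ for $s\in W_i$, the sums on the right-hand sides
of~\eqref{eq:sums} have variances at most
\[
\frac{\eta^2F_2}{8}=\frac{(\eta L_2)^2}{8}
\qquad\text{and}\qquad
\sum_i(2n_i)^2\cdot\frac{\eta^2F_2}{8}=\frac{(2\eta F_2)^2}{8},
\]
respectively. Their means are $n_i$ and, by~\eqref{eq:count}, $F_2$. Apply
Chebyshev's inequality and add the probability that~\eqref{eq:sums} fails. For each
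$i$ this gives
\[
\Pr\big[\,|X_i-n_i|>\eta L_2\,\big]\le\tfrac14,
\qquad
\Pr\big[\,|Y-F_2|>2\eta F_2\,\big]\le\tfrac14 .
\]

Now take medians over the $R$ lists. At most $N$ elements occur in the window, and
every other element has $\hat n_i=n_i=0$. So, except with probability
$(N+1)e^{-R/8}\le\delta$,
\[
|\hat n_i-n_i|\le\eta L_2\quad\text{for all }i,
\qquad\text{and}\qquad
|\hat L_2-L_2|=\frac{|\hat F_2-F_2|}{\hat L_2+L_2}\le2\eta L_2 .
\]
In that case $\hat n_i-(1-\frac\epsilon2)\gamma\hat L_2$ differs from
$n_i-(1-\frac\epsilon2)\gamma L_2$ by at most $3\eta L_2=\frac\epsilon2\gamma L_2$.
If $n_i>\gamma L_2$, it is positive; then $\hat n_i>0$, so $i$ is stored and is
output. If $n_i<(1-\epsilon)\gamma L_2$, it is negative, and $i$ is not output.
\qed
\end{proof}

\smallskip\noindent\textbf{Memory Usage.}
Suppose a list has $\ell$ records after Step~2, and add up their masses from newest to
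oldest. The newest has mass $1$, and each further record multiplies the sum by at
least $1+1/k\ge2^{1/k}$. On the other hand, there are at most $N$ records, each of
mass at most $MN$. Therefore
\[
2^{(\ell-1)/k}\le MN^2<2^{3m},\qquad\text{that is,}\qquad \ell\le3km ,
\]
whatever the coins show. A record takes $O(1)$ words, so the total is
$O(Rkm)=O(\epsilon^{-2}\gamma^{-2}\log^3N\log\frac N\delta)$ words. An arrival scans
each list a constant number of times and tosses at most $m$ coins per record. A query
sorts the stored records by element and takes sums and medians. Together with
Theorem~\ref{thm:correct}, this proves Theorem~\ref{thm:main}.

\subsection{Extension to $L_p$ with $p<2$}

As in~\cite{BGO14}, the result carries over to $L_p=(\sum_in_i^p)^{1/p}$ for fixed
$0<p<2$. For this extension only, we quote a norm estimator~\cite{BO07}: there is a
sliding window algorithm with $poly(\eta^{-1},\log N,\log u,\log\delta^{-1})$ bits of
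memory whose output satisfies $|\hat L_p-L_p|\le\eta L_p$ with probability at least
$1-\delta$.

\begin{theorem}
Fix $0<p<2$. The problem of Definition~\ref{def:heavy}, with $L_p$ in place of $L_2$,
can be solved on sliding windows with probability at least $1-\delta$ using
$poly(\epsilon^{-1},\gamma^{-1},\log N,\log u,\log\delta^{-1})$ bits.
\end{theorem}

\begin{proof}
Run \alg\ and the norm estimator, each with failure probability $\delta/2$, and use
$\hat L_p$ instead of $\hat L_2$ in Step~3. When both succeed,
$|\hat n_i-n_i|\le\eta L_2\le\eta L_p$ for all $i$. The threshold comparison that ends
the proof of Theorem~\ref{thm:correct} then holds with $L_p$ in place of $L_2$.
\qed
\end{proof}

\section{Conclusions}

One weighted sample of positions yields the names of the $L_2$-heavy elements of a
window, their frequencies, and the norm against which they are measured. Maintaining
it takes only fair coins, integer arithmetic and equality tests between elements. Its
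size follows from geometric growth, and its accuracy from Lemma~\ref{lem:var}. We leave
open whether a rule this simple can reach the nearly optimal memory of~\cite{FSW25}.

\end{document}
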